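\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\cH{{\mathcal H}}

\title{A short proof of the asymptotics for the\\ Tur\'an number of Berge-$K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $F$, let $ex_r(n,F)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices in which the edges of no copy of $F$ extend to distinct hyperedges. Gerbner, Methuku and Vizer gave a general bound on $ex_r(n,F)$ in terms of the ordinary Tur\'an number of $F$, and deduced that
$$ex_3(n,K_{2,t})=(1+o(1))\frac16(t-1)^{3/2}n^{3/2}$$
for $t\ge 7$. Gerbner, Methuku and Palmer extended this to $t\ge 4$.

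We derive the general bound, and the upper bound in this formula for all $t\ge 4$, from an induction that takes one paragraph. It needs no matching theorem, no auxiliary graph and no coloring.
\end{abstract}

\noindent
{\bf Keywords:} Berge hypergraph, Tur\'an number, counting cliques

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05C65

\section{Introduction}

Few Tur\'an numbers of hypergraphs are known asymptotically. Berge hypergraphs, defined in general by Gerbner and Palmer \cite{GP1}, supply some of the exceptions, because questions about them can often be turned into questions about graphs.

\begin{defn}
A hypergraph $\cH$ \emph{represents} a graph $G$ on the same vertex set if we can assign to every edge of $G$ a hyperedge of $\cH$ containing it, so that different edges receive different hyperedges. We call $\cH$ \emph{Berge-$F$-free} if every graph it represents is $F$-free.
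\end{defn}

\begin{defn}
We write $ex_r(n,F)$ for the largest number of hyperedges in a Berge-$F$-free $r$-uniform hypergraph on $n$ vertices, and $N(K_r,G)$ for the number of $r$-cliques of a graph $G$. The largest number of edges and of $r$-cliques in an $F$-free graph on $n$ vertices are $ex(n,F)$ and $ex(n,K_r,F)$, respectively.
\end{defn}

Gerbner, Methuku and Vizer \cite{GMV} found the asymptotics of $ex_3(n,K_{2,t})$ for $t\ge7$ by proving a general theorem that compares $ex_r(n,F)$ with $ex(n,F)$. Our aim is to give a simpler proof of these results.

Their proof, and the later ones that we know, first use matching theory to split the hypergraph into a part that is counted by cliques and a part that is counted by edges. We never look for such a splitting. We show instead that a represented graph can be extended by an edge whenever the hypergraph is large compared with it.

\subsubsection*{Structure of the paper and notation}
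Section \ref{history} describes the known results and their proofs. Our statements are in Section \ref{results} and their proofs are in Section \ref{proofs}. Section \ref{remarks} contains a few comments.

Hypergraphs have no repeated hyperedges, and $F$ always has at least one edge. We identify graphs and hypergraphs with their edge sets. Thus $|G|$ is the number of edges of $G$, and $G+p$, $G-e$, $\cH-h$ are obtained by adding or removing one edge or hyperedge while keeping all the vertices.

\section{History and known results}\label{history}

The $r$-cliques of an $F$-free graph form a Berge-$F$-free hypergraph, since they represent only subgraphs of that graph. This is the first inequality in the following result of Gerbner and Palmer \cite{GP2}:
\begin{equation}\label{sandwich}
ex(n,K_r,F)\le ex_r(n,F)\le ex(n,K_r,F)+ex(n,F).
\end{equation}
They obtained the second by building a represented graph greedily.

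For fixed $t\ge2$, F\"uredi \cite{F} proved $ex(n,K_{2,t})=(1+o(1))\frac12\sqrt{t-1}\,n^{3/2}$, matching the upper bound of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Using his construction, Alon and Shikhelman \cite{AS} proved
\begin{equation}\label{triangles}
ex(n,K_3,K_{2,t})=(1+o(1))\frac16(t-1)^{3/2}n^{3/2}.
\end{equation}
So for $r=3$ and $F=K_{2,t}$ the two terms on the right of \eqref{sandwich} have the same order, and the difficulty is to get rid of the second one.

\subsection{Earlier proofs of the upper bound}

For $r\ge3$ put $g(r)=\left(\binom r2-2\right)^3+\binom r2-2$, so that $g(r)\ge g(3)=2$. The general theorem of Gerbner, Methuku and Vizer \cite[Theorem 12]{GMV} concerns a $K_r$-free graph $F$ and a graph $F'$ obtained by removing one of its vertices, such that $ex(m,K_{r-1},F')\le cm^i$ for all $m$. It has three parts.
\begin{itemize}
\item[(a)] $ex_r(n,F)\le \frac{2c}{r}n^{i-1}ex(n,F)$ when $cn^{i-1}\ge rg(r)/2$.
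\item[(b)] $ex_r(n,F)\le g(r)\,ex(n,F)$ when $cn^{i-1}\le rg(r)/2$.
\item[(c)] $ex_r(n,F)\le c(r-1)\left(2ex(n,F)/n\right)^{i-1}ex(n,F)$ when $i>1$ and $n$ is large.
\end{itemize}
(The printed statement omits some hypotheses that its proof uses; see Remarks \ref{smalli} and \ref{partc}.) Part (a) and \eqref{triangles} give the asymptotics of $ex_3(n,K_{2,t})$ for $t\ge7$. The proof classifies pairs by the number of hyperedges containing them, applies Hall's theorem to every copy of $F$ in an auxiliary graph, and works with four colors.

A shorter route goes through the next lemma. It was found independently by F\"uredi, Kostochka and Luo and by Gerbner, Methuku and Palmer.

\begin{lemma}[\cite{FKL,GMP}]\label{redblue}
For every Berge-$F$-free $r$-uniform hypergraph $\cH$ there are an $F$-free graph $G$ on the same vertices and a subgraph $R\subseteq G$ with $|\cH|\le N(K_r,R)+|G\setminus R|$.
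\end{lemma}

In \cite{GMP} this lemma is used to replace $g(r)$ by $1$ and to reach all $t\ge4$. Its proof in \cite{FKL} takes a largest system of distinct representative pairs, examines a smallest set violating an expansion condition, and applies Hall's theorem twice. The proof in \cite{GMP} takes a maximum matching in the incidence graph of pairs and hyperedges, and divides each side into four classes by means of alternating paths. Gerbner \cite{G} simplified this argument. The shortest version we know is due to Zhao, Cheng and Gerbner \cite[proof of Lemma 2.2(ii)]{ZCG}, where $R$ consists of the pairs reachable by alternating paths from unmatched hyperedges. In effect, these last three arguments carry out the usual proof of K\H{o}nig's theorem in the incidence graph. We will use neither Lemma \ref{redblue} nor the theorems of Hall and K\H{o}nig.

\section{Our results}\label{results}

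\subsection{A general theorem}

The following is the only statement about hypergraphs that our upper bounds require.

\begin{thm}\label{transfer}
Let $r\ge 3$ and $\lambda\ge1$. If $N(K_r,G)\le\lambda|G|$ for every $F$-free graph $G$ on $n$ vertices, then
$$ex_r(n,F)\le\lambda\cdot ex(n,F).$$
\end{thm}

This statement is implicit in \cite{GMP}; our contribution is its proof. The idea of enlarging a system of distinct representatives by one element at a time is classical. It underlies augmenting paths and the exchange property of transversal matroids \cite{EF}, and our induction can be read as a recursive form of augmentation. Rizzi's short proof of K\H{o}nig's theorem \cite{R} also replaces alternating paths by induction. The point here is that the bound on the number of cliques is itself enough to drive the induction.

Two simple ways of choosing $\lambda$ give the general theorem of \cite{GMV}, with better constants and with no need for $F$ to be $K_r$-free. Let
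$$D(n)=\max_{1\le m\le n}\frac{2ex(m,F)}{m}.$$

\begin{thm}\label{general}
Let $r\ge3$, and let $F'$ be obtained from a graph $F$ by removing a vertex. Suppose that $i\ge1$ and $ex(m,K_{r-1},F')\le cm^i$ for all $m$. Then for every $n$,
\begin{equation}\label{first}
ex_r(n,F)\le\max\left\{1,\frac{2cn^{i-1}}{r}\right\}ex(n,F).
\end{equation}
If $i>1$, then also
\begin{equation}\label{second}
ex_r(n,F)\le\max\left\{1,\,cD(n)^{i-1}\right\}ex(n,F).
\end{equation}
\end{thm}

Inequality \eqref{first} contains (a) and (b): as $g(r)\ge1$, the maximum equals $2cn^{i-1}/r$ in case (a) and is at most $g(r)$ in case (b). Inequality \eqref{second} is a corrected form of (c), without the factor $r-1$. The next two remarks account for the differences from the printed statement. They are not used in the proofs.

\begin{rem}\label{smalli}
The statement in \cite{GMV} allows $0\le i\le r-1$. Its proof uses $d^i\le n^{i-1}d$ for $d\le n$, which needs $i\ge1$, and (a) and (b) are false without this condition. To see this, take $r=3$, let $F$ be the $16$-vertex tree obtained by subdividing one edge of $K_{1,14}$, and remove the center to get $F'$. An $F'$-free graph on at least $15$ vertices has no edges, so $c=\binom{14}{2}=91$ works for every $i\ge0$. For $i<1$ and large $n$, part (b) would give $ex_3(n,F)\le2ex(n,F)\le28n$. But when $15$ divides $n$, disjoint complete $3$-uniform hypergraphs on $15$ vertices have $455n/15>30n$ hyperedges and represent no copy of $F$. For $i=0$ and $n=15$, part (a) would give $455\le 425$. If $i<1$, one can still apply \eqref{first} with exponent $1$.
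\end{rem}

\begin{rem}\label{partc}
The proof of (c) in \cite{GMV} takes for granted that $D(n)=2ex(n,F)/n$ and that $c(2ex(n,F)/n)^{i-1}\to\infty$. Under these assumptions \eqref{second} implies (c) at once. Some assumption is necessary: if $F$ is the path with two edges, $F'=K_2$, $r=3$, $i=2$ and $c=1/10$, then (c) claims $ex_3(n,F)\le n/10$, which disjoint triples contradict.

The spare factor $r-1$ lets us assume less. Let $c>0$ and let $F$ contain a cycle, so that $ex(n,F)/n\to\infty$. Then \eqref{second} gives (c) as printed whenever
$$D(n)^{i-1}\le(r-1)\left(2ex(n,F)/n\right)^{i-1}.$$
This holds for large $n$ if $ex(n,F)=(1+o(1))an^{\alpha}$ for some constants $a>0$ and $\alpha>1$, for example if $F=K_{2,t}$ or $F$ is not bipartite. It also holds if $F$ is connected and $2^{i-1}\le r-1$, because disjoint unions give $ex(n,F)\ge\lfloor n/m\rfloor ex(m,F)\ge\frac{n}{2m}ex(m,F)$ for $m\le n$. We do not prove the printed form of (c) for an arbitrary $F$ with a cycle, and the argument of \cite{GMV} does not do so either. Without the two assumptions, that argument gives the factor $\max\{g(r),c(r-1)D(n)^{i-1}\}$, which \eqref{second} improves.
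\end{rem}

\subsection{Asymptotics for Berge-$K_{2,t}$}

Theorem \ref{transfer} with $\lambda=(t-1)/3$ yields the main result of \cite{GMV}, in the larger range obtained in \cite{GMP}.

\begin{cor}\label{k2t}
For every fixed $t\ge4$,
$$ex_3(n,K_{2,t})=(1+o(1))\frac16(t-1)^{3/2}n^{3/2}.$$
\end{cor}

\section{Proofs of the results}\label{proofs}

\subsection{Proof of Theorem \ref{transfer}}

All graphs and hypergraphs in this proof have the same $n$ vertices.

\begin{clm}\label{extend}
If a Berge-$F$-free $r$-uniform hypergraph $\cH$ represents $G$ and $|\cH|>\lambda|G|$, then $\cH$ represents a graph obtained from $G$ by adding one new edge.
\end{clm}

\begin{proof}
We use induction on $|G|$. Fix an assignment of distinct hyperedges to the edges of $G$. Since $G$ is $F$-free, it has at most $\lambda|G|<|\cH|$ cliques of size $r$, so some hyperedge $h$ contains a pair $p\notin G$. If $h$ is unassigned, as it must be when $|G|=0$, we assign it to $p$ and are done. Otherwise $h$ is assigned to an edge $e$. Then $\cH-h$ is Berge-$F$-free and represents $G-e$, and
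$$|\cH-h|>\lambda|G|-1\ge\lambda|G-e|.$$
By induction, $\cH-h$ represents $G-e+p'$ for some pair $p'\notin G-e$. If $p'=e$, we assign $h$ to $p$ and obtain $G+p$. If $p'\ne e$, we assign $h$ to $e$ and obtain $G+p'$.
\end{proof}

Given a Berge-$F$-free $r$-uniform hypergraph $\cH$, let $G$ be a graph with the most edges among those it represents. By Claim \ref{extend}, $|\cH|\le\lambda|G|\le\lambda\cdot ex(n,F)$. \qed

\subsection{Proof of Theorem \ref{general}}

In an $F$-free graph every neighborhood spans an $F'$-free graph, so a vertex of degree $d$ lies in at most $cd^i$ cliques of size $r$. Let $G$ be an $F$-free graph on $n$ vertices. Summing over the vertices, as in \cite{GMV}, gives
$$N(K_r,G)\le\frac1r\sum_v c\,d(v)^i\le\frac{cn^{i-1}}{r}\sum_v d(v)=\frac{2cn^{i-1}}{r}|G|,$$
and \eqref{first} follows from Theorem \ref{transfer}.

For \eqref{second}, remove the vertices of $G$ one at a time, always choosing one of minimum degree. Its current degree $d$ is at most $D(n)$, so this step removes $d$ edges and at most $cd^i\le cD(n)^{i-1}d$ cliques of size $r$. Hence $N(K_r,G)\le cD(n)^{i-1}|G|$, and Theorem \ref{transfer} applies again. \qed

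\subsection{Proof of Corollary \ref{k2t}}

Two vertices of a $K_{2,t}$-free graph $G$ have at most $t-1$ common neighbors. Therefore, if $G$ has $n$ vertices,
$$3N(K_3,G)\le(t-1)|G|\qquad\text{and}\qquad\sum_v\binom{d(v)}{2}\le(t-1)\binom n2.$$
By convexity, the second inequality bounds the average degree by $\sqrt{(t-1)n}+1$, as in \cite{KST}. By the first, Theorem \ref{transfer} applies with $\lambda=(t-1)/3\ge1$. Thus
$$ex_3(n,K_{2,t})\le\frac{t-1}{3}\,ex(n,K_{2,t})\le\frac16(t-1)^{3/2}n^{3/2}+\frac{t-1}{6}\,n.$$
As in \cite{GMV}, the lower bound is given by the triangles of a $K_{2,t}$-free graph attaining \eqref{triangles}. \qed

\vspace{3mm}

To keep the paper self-contained, we recall this graph from \cite{F} and its triangle count from \cite{AS}. Let $q$ be the largest prime with $q\equiv1\pmod{t-1}$ and $q^2\le(t-1)n$. The prime number theorem for arithmetic progressions gives $q=(1+o(1))\sqrt{(t-1)n}$. Let $\Gamma$ be the subgroup of $\mathbb F_q^*$ of order $t-1$. The vertices are the $(q^2-1)/(t-1)\le n$ classes $\Gamma x$ with $x\in\mathbb F_q^2\setminus\{0\}$. Call $\Gamma x$ and $\Gamma y$ \emph{related} if $x_1y_1+x_2y_2\in\Gamma$. Join distinct related classes, and add isolated vertices to reach $n$.

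If $x$ and $y$ are linearly independent, then solving two linear equations for each right-hand side in $\Gamma\times\Gamma$ shows that exactly $t-1$ classes are related to both $\Gamma x$ and $\Gamma y$. If they are dependent and $\Gamma x\ne\Gamma y$, then no class is. So the graph is $K_{2,t}$-free. Each class $\Gamma x$ is related to $q$ classes, at most one of which consists of multiples of $x$. Hence there are at least $(q^2-1)(q-1)$ ordered triples of pairwise related classes. Each equation $x_1^2+x_2^2=\gamma$ has at most $2q$ solutions, so at most $2q$ classes are related to themselves, and at most $3\cdot2q\cdot q$ of the triples have a repeated entry. This leaves at least $q^3/6-O(q^2)$ triangles, as required.

\section{Remarks}\label{remarks}

We close with three comments on the scope of the argument.

\vspace{2mm}

$\bullet$ The proof of Claim \ref{extend} uses only two properties of the function $w(G)=\lambda|G|$ on $F$-free graphs: $w(G)\ge N(K_r,G)$, and $w(G)\ge w(G-e)+1$ for $e\in G$. The function
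$$w(G)=\max_{R\subseteq G}\bigl(N(K_r,R)+|G\setminus R|\bigr)$$
has both, so the same paragraph also proves Lemma \ref{redblue}.

\vspace{2mm}

$\bullet$ The condition $\lambda\ge1$ in Theorem \ref{transfer} cannot be dropped. For $F=K_{2,2}$ and $r=3$, the value $\lambda=1/3$ would give the bound $(1+o(1))n^{3/2}/6$, whereas $ex_3(n,K_{2,2})\ge(1+o(1))n^{3/2}/(3\sqrt3)$; see \cite{GMV}. The same condition stops our proof at $t=4$. It does not settle the case $t=3$ of Corollary \ref{k2t}, which is conjectured in \cite{GMV}.

\vspace{2mm}

$\bullet$ The results of \cite{GMV} on linear hypergraphs are independent of its general theorem, and we have not considered them here.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon, C. Shikhelman. Many $T$ copies in $H$-free graphs. \textit{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{EF} J. Edmonds, D. R. Fulkerson. Transversals and matroid partition. \textit{J. Res. Nat. Bur. Standards} 69B (1965), 147--153.

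\bibitem{F} Z. F\"uredi. New asymptotics for bipartite Tur\'an numbers. \textit{J. Combin. Theory Ser. A} 75 (1996), 141--144.

\bibitem{FKL} Z. F\"uredi, A. Kostochka, R. Luo. Avoiding long Berge cycles. \textit{J. Combin. Theory Ser. B} 137 (2019), 55--64.

\bibitem{G} D. Gerbner. A note on the Tur\'an number of a Berge odd cycle. arXiv:1903.01002.

\bibitem{GMP} D. Gerbner, A. Methuku, C. Palmer. General lemmas for Berge-Tur\'an hypergraph problems. \textit{European J. Combin.} 86 (2020), 103082. arXiv:1808.10842.

\bibitem{GMV} D. Gerbner, A. Methuku, M. Vizer. Asymptotics for the Tur\'an number of Berge-$K_{2,t}$. \textit{J. Combin. Theory Ser. B} 137 (2019), 264--290. arXiv:1705.04134.

\bibitem{GP1} D. Gerbner, C. Palmer. Extremal results for Berge hypergraphs. \textit{SIAM J. Discrete Math.} 31 (2017), 2314--2327.

\bibitem{GP2} D. Gerbner, C. Palmer. Counting copies of a fixed subgraph in $F$-free graphs. \textit{European J. Combin.} 82 (2019), 103001.

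\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, P. Tur\'an. On a problem of K. Zarankiewicz. \textit{Colloq. Math.} 3 (1954), 50--57.

\bibitem{R} R. Rizzi. A short proof of K\"onig's matching theorem. \textit{J. Graph Theory} 33 (2000), 138--139.

\bibitem{ZCG} X. Zhao, X. Cheng, D. Gerbner. Generalized Tur\'an problems for Berge hypergraphs. arXiv:2604.18217.

\end{thebibliography}

\end{document}
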